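\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\overline{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[A phase with continuous symmetry]{A phase with continuous symmetry in asymptotically large tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a typical large tournament with an excess of directed $\ell$-cycles, $\ell$ divisible by four, the vertices arrange themselves uniformly around a circle. This holds for small excess for every such $\ell$, and up to the extremal density when $\ell$ is large. A single subgraph constraint can therefore produce an entire phase which is not multipodal.
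\end{abstract}

\maketitle

\section{Introduction}

Among all tournaments (orientations of a complete graph), the number of directed 4-cycles is maximized by the carousel, in which the vertices sit on a circle and each beats the half circle behind it \cite{BH,Co}. The same is true asymptotically for every cycle length divisible by four \cite{GKLV,FH}. Radin and Sadun \cite{RS1,RS2} proposed carrying extremal problems into the interior of the set of possible densities, where the question becomes what a {\it typical} constrained graph looks like. It is answered by the graphons which maximize an entropy. A phase is a connected open set of constraints on which the maximizer is unique and varies analytically.

Every phase identified so far is {\it multipodal}: the vertices fall into finitely many classes, and the probability of an edge depends only on the classes of its ends. This has been proved for star constraints \cite{KRRS1}, for directed stars \cite{AZ}, in several regions of the edge-triangle model \cite{KRRS2,NRS,RS3}, and for certain upper tails \cite{LIKNY}. Whether finitely many subgraph constraints always produce such phases has been the central structural question of the subject since \cite{RRS,KRRS1}. A positive answer for symmetric relations, at almost every value of the constraints, is announced in \cite{ARW}. Extremal objects such as the carousel, or the finitely forcible graphons of \cite{LS}, need not be multipodal, but one expects their fine structure to dissolve once the constraints leave room for entropy.

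We show that the structure of the carousel survives. For long cycles it survives all the way down to the density of the uniformly random tournament.

Fix $\ell\ge4$ divisible by four. The $\ell$-cycle density of a tournament on $n$ labeled vertices is $n^{-\ell}$ times its number of closed directed walks of length $\ell$. Let $Z^{n,\alpha}_t$ count the tournaments whose density is within $\alpha$ of $t$, and define the entropy density
\begin{equation}\label{entropy}
s(t)=\lim_{\alpha\downarrow0}\limsup_{n\to\infty}\frac{\ln Z^{n,\alpha}_t}{n^2}.
\end{equation}
Random tournaments have limiting density $2^{-\ell}$. By \cite{FH} the largest limiting density is that of the carousel,
\[
t_{\max}=2^{-\ell}\Big[1+2\sum_{k=1,3,5,\dots}\Big(\frac2{\pi k}\Big)^\ell\Big].
\]
Limits of tournaments are described by tournamentons $g(x,x')$, and $s(t)$ is the maximum of an entropy functional over those of density $t$ (Section 2). We prove:

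\begin{thm}\label{main}
There is $t^*_\ell>2^{-\ell}$, equal to $t_{\max}$ for all sufficiently large $\ell$, such that for $2^{-\ell}<t<t^*_\ell$ the entropy maximizer is unique up to a measure-preserving change of variables. It is
\begin{equation}\label{optimizer}
g(x,x')=\tfrac12\big[1+\tanh u\big(2\pi(x-x')\big)\big],
\end{equation}
where $u$ is a real analytic solution, with $\beta>0$ and $\lambda_1>\lambda_3>\dots>0$, of
\begin{equation}\label{EL}
u(\psi)=\beta\sum_{k=1,3,\dots}\lambda_k^{\ell-1}\sin k\psi,\qquad
\tanh u(\psi)=2\sum_{k=1,3,\dots}\lambda_k\sin k\psi .
\end{equation}
In particular $g$ has infinite rank and is not multipodal. Both $u$ and $s(t)$ are analytic in $t$ on this interval, and
\[
s(2^{-\ell})-s(t)\sim2^{1-2/\ell}(t-2^{-\ell})^{2/\ell}\qquad\hbox{as }t\downarrow2^{-\ell}.
\]
\end{thm}

To our knowledge this is the first non-multipodal phase in a model of graphs, directed or not, with finitely many subgraph constraints. (That constraints can generate a latent geometry was argued heuristically, in a different setting, in \cite{Kr}.) In Section 6 we find the same structure on an open set of 3-cycle and 4-cycle densities, and on an open set of parameters of an exponential random directed graph. We make no claim about undirected graphs. We also do not determine $t^*_\ell$ for short cycles, though we expect it always equals $t_{\max}$.

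The proof rests on the exact solution of a second problem. For an antisymmetric kernel $A:[0,1]^2\to[-1,1]$, let $\|A\|$ be its operator norm on $L^2([0,1])$, and put
\[
K(A)=\iint h(A),\qquad h(a)=\tfrac{1+a}2\ln(1+a)+\tfrac{1-a}2\ln(1-a).
\]

\begin{thm}\label{spectral}
Let $\kappa>0$ and $\Lambda(\kappa)=\frac1{2\pi}\int_0^{2\pi}\ln\cosh(\kappa\sin\psi)\,d\psi$. Then
\[
K(A)\ge\kappa\|A\|-\Lambda(\kappa).
\]
Equality holds if and only if $A(x,x')=\tanh[\kappa\sin(\theta(x)-\theta(x'))]$, with $2\theta$ uniformly distributed on the circle. Consequently a uniformly random antisymmetric $n\times n$ sign matrix $M_n$ satisfies, for all $0<\sigma<2/\pi$,
\[
\lim_{n\to\infty}n^{-2}\ln\mathbb P(\|M_n\|\ge\sigma n)=-\tfrac12\sup_{\kappa>0}\,[\kappa\sigma-\Lambda(\kappa)].
\]
\end{thm}

The analogous problem for graphs was solved in its replica symmetric range in \cite{LZ}. The limiting case $\|A\|\le2/\pi$ is in \cite{GKLV}.

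The circle appears because every Fourier coefficient of $\ln\cosh(\kappa\sin\psi)$ of nonzero even order is negative, so that vertices repel one another on all scales. These coefficients decay exponentially. A regular polygon therefore loses to the circle by an amount exponentially small in its number of vertices, and no expansion to finite order can prove Theorem \ref{main}. Instead we choose $\kappa$ so that $\tanh(\kappa\sin\psi)$ and $\tanh u$ have the same first complex pole, and bound every error by a small multiple of the deficit in Theorem \ref{spectral}.

\section{Tournamentons}

A tournamenton is a measurable $g:[0,1]^2\to[0,1]$ with $g(x,x')+g(x',x)=1$. We work with the antisymmetric kernel $A=2g-1$ and identify kernels with integral operators. If $J$ is the constant kernel 1, the $\ell$-cycle density is $2^{-\ell}\Tr(J+A)^\ell$. The cut metric is defined as for graphons. In it the tournamentons form a compact space, subgraph densities and $\|A\|$ are continuous, and $K$ is lower semicontinuous, with the same proofs as for graphons; see \cite{CV,DJ,GKLV}. The variational principle of \cite{CV,RS1} takes the following form.

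\begin{thm}\label{vp}
For every possible $t$, $s(t)=\frac12[\ln2-\min K(A)]$, the minimum being over tournamentons of density $t$. One may use $\liminf$ in (\ref{entropy}). For any neighborhood of the set of minimizers and all small $\alpha$, only an exponentially small fraction of the tournaments counted by $Z^{n,\alpha}_t$ lie outside that neighborhood. The same holds for any other cut-continuous constraints.
\end{thm}

\begin{proof}
By the weak regularity lemma \cite{FK}, each tournament is close in cut norm to its average $A$ over a partition of the vertices into boundedly many classes. There are $e^{O(n)}$ such averages. By the entropy bound for binomial coefficients, each comes from at most $\exp(\frac12n^2[\ln2-K(A)])$ tournaments. Compactness and semicontinuity now give the upper bound, also outside any neighborhood of the minimizers. For the lower bound, approximate a minimizer in $L^2$ by a step function $A$ and orient the edges independently according to $A$. With probability tending to 1, the outcome satisfies the constraint and has probability $\exp(-\frac12n^2[\ln2-K(A)+o(1)])$.
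\end{proof}

The next lemma replaces the cycle density by a function of the spectrum of $A$. It follows the eigenvalue method of \cite{GKLV}, and we claim no novelty for it. We write $\|\cdot\|_2$ for the $L^2$ norm of a function or kernel.

\begin{lem}\label{trace}
$\Tr(J+A)^\ell\le1+\Tr A^\ell-\frac16\|A1\|_2^2$, with equality when $A1=0$.
\end{lem}

\begin{proof}
If $A1=0$ then $AJ=JA=0$, which gives equality. For the inequality we may assume, by approximation, that $A$ is a step function with equal steps. Triangularize the nonnegative matrix $J+A$ in an orthonormal basis. Its eigenvalues $\zeta_j=\alpha_j+i\nu_j$ then have $\alpha_j$ on the diagonal of $J$ and $i\nu_j$ on that of $A$. Hence $\alpha_j\ge0$, $\sum\alpha_j=1$ and $\sum\nu_j^\ell\le\Tr A^\ell$.

Let $p$ be the Perron eigenvalue. Any other real eigenvalue has $\alpha_j\le\frac12$, so $\alpha_j^\ell\le\alpha_j/3$. A nonreal eigenvalue occurs with its conjugate, so $2\alpha_j\le1-p\le1-|\zeta_j|$ and
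\[
|\zeta_j|^\ell-\nu_j^\ell\le\tfrac\ell2|\zeta_j|^{\ell-2}\alpha_j^2\le\tfrac\ell4|\zeta_j|^{\ell-2}(1-|\zeta_j|)\,\alpha_j\le\alpha_j/3 .
\]
Thus $\Tr(J+A)^\ell\le1+\Tr A^\ell-\frac23(1-p)$. A unit Perron vector $f$ has $\langle f,1\rangle^2=p$ and $\|Af\|_2^2=p(1-p)$. Splitting $1$ along $f$ and $f^\perp$ gives $\|A1\|_2^2\le4(1-p)$.
\end{proof}

From now on $\lesssim$, $\asymp$ and $O(\cdot)$ involve absolute constants only. A bar denotes the average over $\psi\in[0,2\pi]$, and $\hat f(m)$ is the average of $fe^{-im\psi}$. We put $L=\ln\cosh$, the Legendre transform of $h$, so that
\begin{equation}\label{bregman}
B(a,u):=h(a)+L(u)-au\ge\tfrac12(a-\tanh u)^2 .
\end{equation}

\section{Proof of Theorem \ref{spectral}}

Let $(w,\theta)$ be a random pair consisting of a number $w\ge0$ and an angle, and let $(w',\theta')$ be an independent copy. Write
\[
\psi=\theta-\theta',\qquad\rho=\sqrt{ww'},\qquad\xi=\sqrt w-1,\qquad\mu_m=\E e^{im\theta}.
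\]
Then $\E f(\psi)=\sum_m\hat f(m)|\mu_m|^2$ for smooth periodic $f$. Call the pair {\it isotropic} if $\E w=1$ and $\E we^{2i\theta}=0$. In that case $\E[w'\sin^2\psi\mid w,\theta]=\frac12$. For $c>0$ put
\[
\Phi(w)=\E\ln(1+cww'\sin^2\psi),\qquad\phi(c)=2\ln\frac{1+\sqrt{1+c}}2,
\]
and let $\gamma=(1+c)^{-1/2}$ and $\tau=(1-\gamma)/(1+\gamma)$. The function $\phi$ is concave, and is the value of $\Phi$ when $w=1$ and $\theta$ is uniform. Also
\[
c=\frac{4\tau}{(1-\tau)^2},\qquad\phi(c)=-2\ln(1-\tau),\qquad c\phi'(c)=1-\gamma\in[\tau,2\tau].
\]

\begin{lem}\label{plane}
For an isotropic pair, $\delta:=\phi(c)-\Phi(w)\ge0$. If moreover $c\ge1/100$ or $\delta<\tau^3/800$, then
\begin{equation}\label{stab}
\gamma\tau^2\,\E\xi^2\lesssim\delta,\qquad
\sum_{j\ge1}\frac{\tau^j}j|\mu_{2j}|^2\lesssim\delta+\tau\ln(2/\gamma)\,\E\xi^2 .
\end{equation}
\end{lem}

\begin{proof}
{\it Step 1: bounded $w$.} We show that if $w\le\sqrt3$, isotropic or not, then
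\begin{equation}\label{bounded}
\Phi(w)\le\phi(c)+(1-\gamma)[(\E w)^2-1]-S(w),
\end{equation}
where
\[
S(w)=\frac{\gamma\tau^2}{144}\E(ww'-1)^2+2\sum_{j\ge1}\frac{\tau^j}j\big|\E w^{\gamma j}e^{2ij\theta}\big|^2 .
\]
The function $d(P)=P^{1-\gamma}-\tau P$ is concave, with $d(0)=0$, $d(1)=1-\tau$ and $d'(1)=\gamma\tau$. With $p=1-\gamma$,
\[
d(3)-d(1)=3^p-\frac{2+p}{2-p}\ge p\ln3-\ln\frac{2+p}{2-p}\ge\frac{p-p^3}{12}\ge\frac{\gamma\tau}{12},
\]
because $\ln\frac{2+p}{2-p}=p+p^3/12+\cdots$ has nonnegative coefficients and equals $\ln3$ at $p=1$. So on $(0,3]$ we have $0<d\le3$, and $d(P)-d(1)$ has the sign of $P-1$ and modulus at least $\gamma\tau|P-1|/24$. The derivative of $-2\ln(1-\tau P^\gamma)$ is $(1-\gamma)d(1)/d(P)$. Integrating from $P=1$ gives, for $0\le P\le3$,
\begin{equation}\label{tangent}
-2\ln(1-\tau P^\gamma)\le\phi(c)+(1-\gamma)(P-1)-\frac{\gamma\tau^2}{144}(P-1)^2 .
\end{equation}

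Next, $\ln[4T/(1-T)^2]$ is a convex function of $\ln T$, with slope $1/\gamma$ at $T=\tau$. For $T=\tau P^\gamma$ this gives $cP\le4T/(1-T)^2$, and hence
\[
\ln(1+cP\sin^2\psi)\le\ln\frac{|1-Te^{2i\psi}|^2}{(1-T)^2}
=-2\ln(1-T)-2\sum_{j\ge1}\frac{T^j}j\cos2j\psi .
\]
Put $P=ww'$, use (\ref{tangent}) and take expectations. The series becomes a sum of squares, as in the classical treatment of logarithmic energy on the circle, and we obtain (\ref{bounded}).

{\it Step 2: truncation.} For an isotropic pair let $\omega=(w-\sqrt3)_+$, $m=\E\omega$, and $w_\eta=w-\eta\omega$ for $0\le\eta\le1$. By Jensen's inequality in the primed variables,
\[
-\frac d{d\eta}\Phi(w_\eta)\le2\E\Big[\omega\,\frac{cw'\sin^2\psi}{1+\sqrt3\,cw'\sin^2\psi}\Big]\le\frac{2mc}{2+\sqrt3\,c}.
\]
Since $1-\gamma\ge c/(2+\frac32c)$ and $\tau\le c/(1+c)$, this gives
\begin{equation}\label{truncate}
\Phi(w)\le\Phi(w_\eta)+2\eta m\,(1-\gamma-\tau^2/20).
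\end{equation}

{\it Step 3: the sharp inequality.} We claim that every random vector $z$ in the plane satisfies
\begin{equation}\label{sharp}
\E\ln[1+\det(z,z')^2]\le\phi\big((\E|z|^2)^2\big).
\end{equation}
By Fatou's lemma we may assume $z$ takes finitely many values. Suppose (\ref{sharp}) fails. Keeping the probabilities and an upper bound for $\E|z|^2$ fixed, choose the values to maximize the left side minus the right side. They span the plane, since the left side is positive. The matrix $\E zz^T$ is scalar, for otherwise a linear map of determinant 1 would lower $\E|z|^2$ and preserve the left side. So $z=c^{1/4}\sqrt w\,e^{i\theta}$ for some $c$ and some isotropic pair.

Replacing $w$ by $w_\eta$ lowers the right side by $2\eta m(1-\gamma)+o(\eta)$. By (\ref{truncate}), maximality forces $m=0$. But then (\ref{bounded}) gives (\ref{sharp}), a contradiction. In particular $\delta\ge0$.

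{\it Step 4: stability.} Let $a=\eta m$. By (\ref{sharp}) and concavity,
\[
\Phi(w_\eta)\le\phi(c(1-a)^2)\le\phi(c)-(1-\gamma)(2a-a^2).
\]
With (\ref{truncate}) this gives $\delta\ge\tau^2a/10-2\tau a^2$ for $0\le a\le m$, and so $\delta\ge\frac{\tau^2}{20}\min(m,\tau/40)$. As $m\le1$, either hypothesis of the lemma implies $m\lesssim\min(\tau,\delta/\tau^2)$.

Let $\tilde w=\min(w,\sqrt3)$. By (\ref{bounded}) and (\ref{truncate}), $S(\tilde w)\le\delta+2\tau m^2\lesssim\delta$. Now $\xi^2\le(\tilde w-1)^2+\omega$, and
\[
\E(\tilde w-1)^2\le\E(\tilde w\tilde w'-1)^2+4m .
\]
(This is trivial if $m>1/4$. Otherwise expand both sides in the mean and variance of $\tilde w$.) The first bound in (\ref{stab}) follows.

For the second, $|\tilde w^{\gamma j}-1|\lesssim(1+\gamma j)3^{\gamma j/2}|\xi|$ and $1-\tau3^\gamma=3^{\gamma-1}d(3)\ge\gamma/3$. So the sum in (\ref{stab}) is at most $S(\tilde w)$ plus a constant times
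\[
\tau\,\E\xi^2\sum_{j\ge1}\frac{(1+\gamma j)^2}je^{-\gamma(j-1)/3}\lesssim\tau\ln(2/\gamma)\,\E\xi^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
Choose real orthonormal $f_1,f_2$ with $\langle f_1,Af_2\rangle=\|A\|$, and write $f_2+if_1=\sqrt{2w}\,e^{i\theta}$. This is an isotropic pair on the probability space $[0,1]$, and $\E[A\rho\sin\psi]=\|A\|$. Put $U_0=\kappa\rho\sin\psi$. Let $\delta_n$ be the deficit in Lemma \ref{plane} for $c_n=\kappa^2/[(n-\frac12)\pi]^2$. The product formula for $\cosh$ gives $\E L(U_0)=\Lambda(\kappa)-\sum_n\delta_n$, so
\begin{equation}\label{Gamma}
\Gamma:=K(A)-\kappa\|A\|+\Lambda(\kappa)=\sum_{n\ge1}\delta_n+\E B(A,U_0)\ge0 .
\end{equation}
If $\Gamma=0$, then (\ref{stab}) shows that $w=1$ and $2\theta$ is uniform, and (\ref{bregman}) shows that $A=\tanh U_0$. Conversely such a kernel has $K(A)=\kappa\E[A\sin\psi]-\Lambda(\kappa)\le\kappa\|A\|-\Lambda(\kappa)$. Its norm is then $\Lambda'(\kappa)$, which runs over $(0,2/\pi)$. The statement about $M_n$ follows from Theorem \ref{vp}.
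\end{proof}

\section{The optimizing tournamentons}

We parametrize solutions of (\ref{EL}) by the coefficient $b>0$ of $\sin\psi$ in $u$. Put
\[
q=\min(b,1),\qquad Q=\max(b,1),\qquad\eps=q^4e^{-\ell/100}.
\]
Call $b$ {\it admissible} if $\eps/q^2$ is less than a sufficiently small absolute constant. For each $\ell$ the admissible $b$ form an interval $(0,b_\ell)$, and $b_\ell=\infty$ for large $\ell$. We assume from now on that $b$ is admissible. In particular, if $b\ge1$ then $\ell$ is large.

Define $r_\pm$ by $b\sinh r_-=\frac32$ and $b\sinh r_+=2$, and let $\Omega_\pm$ be the strips $|\im\psi|\le r_\pm$. Then
\[
e^{-r_\pm}\asymp q,\qquad r_+\le\tfrac43r_-,\qquad r_+-r_-\gtrsim1/Q .
\]
On $\Omega_+$ the function $b\sin\psi$ and its derivatives are $O(Q)$. The integral of $e^{-|b\sin\psi|/4}$ over a period of any horizontal line is $O(1/Q)$.

We also use the following fact, which holds because the poles of $\tanh$ are the odd multiples of $i\pi/2$. Here $\eps_0$ is a small absolute constant.
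\begin{quote}
(P) Suppose $|\im z|\le1.55$, or else $|\im z|\le2.1$ and $|z|\ge1.8$. If $|\chi|\le\eps_0$, then at $z(1+\chi)$ the function $\tanh$ is $O(1)$ and its first two derivatives are $O(e^{-|z|})$.
\end{quote}

\begin{lem}\label{exist}
There is an even, $\pi$-periodic function $v$, real on the real line and holomorphic on $\Omega_+$, with $v,v',v''=O(\eps)$ there, such that $u=b(1+v)\sin\psi$ solves (\ref{EL}) with $\beta=b\lambda_1^{1-\ell}$. Moreover $\lambda_1\asymp q$ and
\begin{equation}\label{lambda}
|\lambda_k|\lesssim\frac{e^{-r_-k}}k,\qquad\max_{k\ge3}|\lambda_k|\le0.45\lambda_1,\qquad\sum_k\lambda_k^2\le1.4\lambda_1^2 .
\end{equation}
The solution is analytic in $b$, and $\frac d{db}\sum_k\lambda_k^\ell>0$.
\end{lem}

\begin{proof}
Consider the Banach space of even, $\pi$-periodic functions which are continuous on $\Omega_+$ and holomorphic inside, with the supremum norm. For $v$ of norm at most $\eps_0$, let $u=b(1+v)\sin\psi$ and $\lambda_k=\av{\tanh u\,\sin k\psi}$. On $\Omega_-$, Cauchy's estimate gives $v'=O(Q)$, so by (P) we have $|(\tanh u)'|\lesssim Qe^{-|b\sin\psi|/2}$. Integrating by parts and shifting the contour gives the first bound in (\ref{lambda}).

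When $v=0$ we have $|\tanh u|\ge\tanh b\,|\sin\psi|$ on the real line, and $\tanh u$ has total variation $4\tanh b$. So $\lambda_1\ge\frac12\tanh b$ and $|\lambda_k|\le4\lambda_1/(\pi k)$. This gives the other two bounds with constants $0.425$ and $1.38$. A general $v$ changes $\tanh u$ on the real line by $O(\eps_0q)$, so the stated bounds hold, with moduli, if $\eps_0$ is small.

Equation (\ref{EL}) says that $v$ is a fixed point of the holomorphic map
\[
\mathcal M(v)=\sum_{k=3,5,\dots}\Big(\frac{\lambda_k}{\lambda_1}\Big)^{\ell-1}\frac{\sin k\psi}{\sin\psi}.
\]
On $\Omega_+$, the function $\mathcal M(v)$ and its first two derivatives in $\psi$ are bounded by
\[
\sum_{k\ge3}k^3e^{r_+(k-1)}|\lambda_k/\lambda_1|^{\ell-1}\lesssim\eps .
\]
Here we apply the first bound in (\ref{lambda}) to three of the factors if $b\le1$ and to five if $b\ge1$, and bound the others by $0.45$. By Cauchy's estimate $\mathcal M$ is a contraction of the ball of radius $\eps_0/2$. Its fixed point is real on the real line.

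Replacing $b$ by $b(1+\zeta)$ changes the equation to $v=\mathcal M(v+\zeta+\zeta v)$. The solution is holomorphic and $O(\eps)$ for $|\zeta|\le\eps_0/4$. For small real $\zeta$ it agrees, by uniqueness, with the solution constructed for $b(1+\zeta)$, since the series bound holds on a slightly wider strip. So $v$ is analytic in $b$ and $b\,\partial_bv=O(\eps)$. Hence $u$ and $\partial_bu$ both have the sign of $\sin\psi$, and
\[
\frac d{db}\sum_k\lambda_k^\ell=\frac\ell\beta\,\av{u\,\partial_bu\,\sech^2u}>0 .\qedhere
\]
\end{proof}

We now match poles. The function $u$ is imaginary on the imaginary axis, so there is $r\in(r_-,r_+)$ with $u(ir)=i\pi/2$. Define
\[
\kappa=\frac\pi{2\sinh r},\qquad u_0=\kappa\sin\psi,\qquad a=\tanh u .
\]
Then $\kappa=b(1+O(\eps))$, and $u=u_0(1+\chi)$ with $\chi,\chi',\chi''=O(\eps)$ on $\Omega_+$.

Define $r_n$ by $\kappa\sinh r_n=(n-\frac12)\pi$, so that $r_1=r$. For $c=c_n$ the parameters in Lemma \ref{plane} are $\tau_n=e^{-2r_n}$ and $\gamma_n=\tanh r_n$. For $n\le1+Q$,
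\begin{equation}\label{poles}
\kappa\cosh r_n\asymp Q,\qquad\gamma_n\asymp n/Q,\qquad r_n-r\lesssim(n-1)/Q .
\end{equation}

\begin{lem}\label{match}
Let $G=L(u)-L(u_0)$ and $G_1=(b\tanh u-\kappa\tanh u_0)\sin\psi$. Both are even and $\pi$-periodic, and
\begin{equation}\label{Ghat}
|\hat G(m)|\lesssim\eps Q\,\frac{e^{-r|m|}}{m^2}\quad(m\ne0),\qquad
\sum_m m^2e^{r|m|}|\hat G_1(m)|^2\lesssim(\eps Qq)^2 .
\end{equation}
Also $\lambda_k-\lambda_{k+2}\gtrsim k^{-2}e^{-rk}$ for odd $k\ge1$, so the $\lambda_k$ are positive and decreasing.
\end{lem}

\begin{proof}
The zeros of $\cosh u_0$ in $\Omega_+$ are the points $\pm ir+\pi\mathbb Z$. They are simple, and $u-u_0$ vanishes at each of them. So
\[
\frac{\cosh u}{\cosh u_0}=\cosh(u-u_0)+\tanh u_0\,\sinh(u-u_0)
\]
is holomorphic on $\Omega_+$. The set $|u_0|\le1.8$ lies in the interior of $\Omega_+$, and on it this ratio is $1+O(\eps)$ by the maximum principle. Elsewhere it is nonzero by (P). Its logarithm $G$ is therefore holomorphic on $\Omega_+$. On the boundary lines, (P) and the chain rule give
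\[
|G''|\lesssim\eps Q+\eps Q^2e^{-|u_0|/2},
\]
whose integral over a period is $O(\eps Q)$. Shifting the contour bounds $\hat G(m)$.

Similarly $G_1'=O(\eps Q)$ on $\Omega_-$, so $\sum m^2e^{2r_-|m|}|\hat G_1(m)|^2\lesssim(\eps Q)^2$. Only $|m|\ge2$ contributes, and then $e^{(r-2r_-)|m|}\lesssim q^2$. This proves (\ref{Ghat}).

Let $\lambda_k^0=\av{\tanh u_0\,\sin k\psi}$. The partial fraction expansion of $\tanh$ and the identity
\[
\sum_{k=1,3,\dots}e^{-pk}\sin k\psi=\frac{\cosh p\,\sin\psi}{2(\sinh^2p+\sin^2\psi)}
\]
give $\lambda^0_k=\sum_n2e^{-r_nk}/(\kappa\cosh r_n)$. Keeping the terms with $n\le1+Q/k$ and using (\ref{poles}),
\[
\lambda^0_k-\lambda^0_{k+2}\gtrsim(Q^{-2}+k^{-2})e^{-rk}.
\]
The quantity $\lambda_k-\lambda_{k+2}$ differs from this by $-2\hat f(k+1)$, where $f=(\tanh u-\tanh u_0)\sin\psi$. In $\Omega_+$, $f$ has at most simple poles, at $\pm ir+\pi\mathbb Z$, with residues $(1/u'-1/u_0')\sin\psi=O(\eps/(bQ))$. By (P) the integral of $|f|$ over a period of either boundary line is also $O(\eps/(bQ))$. Thus $|\hat f(k+1)|\lesssim\eps Q^{-2}e^{-rk}$, which is negligible.
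\end{proof}

\section{Proof of Theorem \ref{main}}

Nearly all the work is in the following statement.

\begin{prop}\label{rigid}
If $\Tr A^\ell\ge2\sum_k\lambda_k^\ell$ and $K(A)\le\av{h(a)}$, then $A(x,x')=a(\theta(x)-\theta(x'))$ with $2\theta$ uniformly distributed.
\end{prop}

Fix such an $A$, and take $w,\theta,U_0,\delta_n,\Gamma$ as in (\ref{Gamma}), with the $\kappa$ of Section 4. Let $\pm\sigma_1,\pm\sigma_2,\dots$ be the eigenvalues of $iA$, with $\sigma_1\ge\sigma_2\ge\dots\ge0$. Put
\[
T=\sum_{j\ge2}\sigma_j^\ell,\qquad T_*=\sum_{k\ge3}\lambda_k^\ell,\qquad y=u-b\sin\psi,\qquad U=b\rho\sin\psi+y(\psi).
\]
Then $\sigma_1^\ell+T\ge\lambda_1^\ell+T_*$ and $\av{ay}=\beta T_*$. We measure the distance from the desired conclusion by
\[
D=q^2\,\E\xi^2+\sum_{m=2,4,\dots}\frac{e^{-rm}}{m^2}|\mu_m|^2,\qquad\DD=D+\frac1Q\E B(A,U).
\]
We must show $\DD=0$. Note that $\E\xi=-\frac12\E\xi^2$ and $\E(\rho-1)^2\le2\E\xi^2$.

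For odd $k\in\mathbb Z$ let $e_k=e^{ik\theta}$ and $\lambda_{-k}=-\lambda_k$. Then $\langle e_j,e_k\rangle=\mu_{k-j}$, and the kernel $ia(\psi)$ is the operator $\sum_k\lambda_ke_ke_k^*$.

\subsection{The comparison}

\begin{lem}\label{apriori}
$Qq^2D\lesssim\sum_n\delta_n$ and $\DD\lesssim\eps q^4$.
\end{lem}

\begin{proof}
Since $p^2/2\le h(p)\le p^2\ln2$ on $[-1,1]$, (\ref{lambda}) gives $\sum\sigma_j^2\le K(A)\le\av{h(a)}\le1.95\lambda_1^2$. Hence $\sigma_2\le0.99\lambda_1$. With $\Sigma=\sum_{j\ge2}\sigma_j^2$, it follows that
\[
\lambda_1-\sigma_1\le T\lambda_1^{1-\ell}\lesssim e^{-\ell/100}\Sigma^2/q^3 .
\]
Because $u=u_0(1+O(\eps))$ we have $B(a,u_0)\lesssim\eps^2q^2$. Therefore
\begin{equation}\label{boot}
\Gamma\le\av{B(a,u_0)}+\kappa(\lambda_1-\sigma_1)\lesssim\eps^2q^2+Qe^{-\ell/100}\Sigma^2/q^2 .
\end{equation}

We claim $\Sigma\lesssim q^6$. This is trivial for $b\ge1$, so let $b\le1$. Then $\av{h(a)}\le(1+O(q^2))\lambda_1^2$. From $\lambda_1^\ell\le\sigma_1^{\ell-2}\sum\sigma_j^2$ we get $\lambda_1^2\le(1+O(q^2))\sigma_1^2$. Hence $\Sigma\lesssim q^4$, and $\Gamma\lesssim q^6$ by (\ref{boot}). To improve this, let $Y=4U_0^2/\pi^2$ and
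\[
f(Y)=\ln(1+Y)-81\ln(1+Y/9)+8Y,\qquad f'(Y)=\frac{8Y^2}{(1+Y)(9+Y)}.
\]
Then $(U_0-\tanh U_0)^2\lesssim\min(Y^3,Y)\asymp f(Y)$. By isotropy $\E Y=c_1/2$, so
\[
\E f(Y)=\av{f(c_1\sin^2\psi)}-\delta_1+81\delta_2\lesssim q^6 .
\]
Since $U_0$ has rank two, $\Sigma\le\frac12\|A-U_0\|_2^2\lesssim\Gamma+\E f(Y)\lesssim q^6$, as claimed. Now (\ref{boot}) gives $\Gamma\lesssim\eps Qq^6$.

If $b\le1$, then $\tau_1\asymp q^2$ and $\gamma_1\asymp1$. So (\ref{stab}) applies to $c_1$ and gives $q^2D\lesssim\delta_1$. If $b\ge1$, then (\ref{stab}) applies to every $c_n$ with $n\le1+Q$. By (\ref{poles}), sums over these $n$ satisfy
\[
\sum_n\gamma_n\tau_n^2\gtrsim Q,\qquad\sum_n\ln(2/\gamma_n)\lesssim Q,\qquad\sum_n\tau_n^j\gtrsim\frac Qje^{-2rj}.
\]
Adding the inequalities (\ref{stab}) gives $QD\lesssim\sum\delta_n$. In both cases $D\lesssim\eps q^4$.

Finally, $\|U-U_0\|_2\lesssim\eps b$. The difference $B(A,U)-B(A,U_0)$ is at most $2|U-U_0|$, and by (\ref{bregman}) it is also at most $B(A,U_0)+|U-U_0|^2$. Use the first bound for $b\ge1$ and the second for $b\le1$.
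\end{proof}

\begin{lem}\label{dual}
$\av{L(u)}-\E L(U)=\sum_n\delta_n+O(\eps QD)$.
\end{lem}

\begin{proof}
We must show $\E[L(U)-L(U_0)]=\av G+O(\eps QD)$. Expanding in $\rho$ about 1,
\[
L(U)-L(U_0)=G(\psi)+(\rho-1)G_1(\psi)+O\big(\eps Qq^2(\rho-1)^2\big).
\]
Indeed, for $\rho\ge\frac12$ we have $U=U_0(1+O(\eps))$, and the second derivative in $\rho$ is $O(\eps q^2)$. For $\rho<\frac12$ the left side, $G$ and $G_1$ are each $O(\eps Qq^2)$.

The remainder has expectation $O(\eps QD)$, and $\E G-\av G=O(\eps QD)$ by (\ref{Ghat}). For the middle term write $\rho-1=\xi+\xi'+\xi\xi'$. Since $G_1=O(\eps Qq^2)$ on the real line and $\E\xi=-\frac12\E\xi^2$,
\[
|\E(\rho-1)G_1|\lesssim\eps Qq^2\,\E\xi^2+\|\xi\|_2\sum_{m\ne0}|\hat G_1(m)\mu_m|\lesssim\eps QD,
\]
by (\ref{Ghat}) and the Cauchy--Schwarz inequality.
\end{proof}

The third ingredient says that $T$ is linear in $A$ up to a small quadratic error. It is proved in the next two subsections.

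\begin{lem}\label{tail}
Let $\Delta=\E[A\,y(\psi)]-\av{ay}$. Then $|\Delta|\lesssim\eps b\sqrt\DD$ and, for an absolute constant $C$,
\[
\frac\beta\ell(T-T_*)\le\Delta+C\eps Q\DD .
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{rigid}]
By the definition of $B$,
\begin{equation}\label{identity}
0\ge K(A)-\av{h(a)}=\big[b(\sigma_1-\lambda_1)+\Delta\big]+\big[\av{L(u)}-\E L(U)\big]+\E B(A,U).
\end{equation}
Let $Z=\ell(\Delta+C\eps Q\DD)/(b\lambda_1)$. By Lemmas \ref{tail} and \ref{apriori}, $\sigma_1^\ell\ge\lambda_1^\ell(1-Z)$ and $|Z|\lesssim\ell\eps\sqrt\DD/q$, so that $|Z|\le\frac12$. Hence
\[
b(\sigma_1-\lambda_1)\ge-\frac{b\lambda_1}\ell(Z+Z^2)\ge-\Delta-O(\eps Q\DD).
\]
Inserting this and Lemma \ref{dual} in (\ref{identity}), and using Lemma \ref{apriori},
\[
Qq^2\DD\lesssim\sum_n\delta_n+\E B(A,U)\lesssim\eps Q\DD .
\]
Since $b$ is admissible, $\DD=0$.
\end{proof}

\subsection{Lemma \ref{tail} when $b\le1$}

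Here $q=b$, $Q=1$ and $r_->1$. Put $V=A-a(\psi)$. Then
\[
\|V\|_2\le\|A-\tanh U\|_2+b\|\rho-1\|_2\lesssim\sqrt\DD .
\]
For even $m\ne0$ we have $|\mu_m|\le\min(1,|m|e^{r|m|/2}\sqrt D)$. Write $\Delta=\E[Vy]+(\E[ay]-\av{ay})$. We have $y=O(\eps b)$ on the real line and $ay=O(\eps)$ on $\Omega_-$, so
\[
|\Delta|\lesssim\eps b\sqrt\DD+\eps\sum_{m=2,4,\dots}e^{-r_-m}|\mu_m|\lesssim\eps b\sqrt\DD .
\]

In the rest of this subsection $j,k$ are odd integers of modulus at least 3. Let $H_p=\sum_k\lambda_k^pe_ke_k^*$. The operator $H_1+iV=i(A-2\lambda_1\sin\psi)$ differs from $iA$ by an operator of rank at most two. By the min-max principle for singular values,
\begin{equation}\label{minmax}
2T\le\Tr(H_1+iV)^\ell .
\end{equation}
The nonzero eigenvalues of $H_1$ are those of the matrix $\mathrm{diag}(\lambda_k)+X$, where $X_{kk}=0$ and $X_{jk}=\mathrm{sgn}(\lambda_j)|\lambda_j\lambda_k|^{1/2}\mu_{k-j}$ for $j\ne k$. By (\ref{lambda}), $r\le\frac43r_-$ and $|\mu_m|^2\le|\mu_m|^{4/3}$,
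\begin{align*}
W:=\sum_{j\ne k}|\lambda_j\lambda_k\mu_{k-j}|&\lesssim\sqrt D\Big(\sum_{k\ge3}e^{-(r_--r/2)k}\Big)^2\lesssim b^3\sqrt D,\\
\|X\|_2^2&\lesssim D^{2/3}\Big(\sum_{k\ge3}k\,e^{-(r_--2r/3)k}\Big)^2\lesssim b^2D^{2/3}.
\end{align*}
By Lemma \ref{apriori} and admissibility, $\|X\|_2$ and $\|V\|_2$ are at most small multiples of $b^3$. So $\varrho=\lambda_3+\|X\|_2+\|V\|_2$ satisfies $\varrho\le\lambda_1/2$ and $\varrho\lesssim b^3$. Also $\|H_1\|+\|V\|\le\varrho$.

Taylor's theorem in $X$ gives
\[
\Tr H_1^\ell=2T_*+\frac\ell2\sum_{p=1}^{\ell-1}\sum_{j\ne k}\lambda_j^p\lambda_k^{\ell-p}|\mu_{k-j}|^2+O(\ell^3\varrho^{\ell-3}\|X\|_2^3).
\]
The terms $p=1$ and $p=\ell-1$ add up to $\ell[\Tr(H_{\ell-1}H_1)-2T_*]$. The other values of $p$ contribute $O(\ell^2\varrho^{\ell-4}W^2)$. Taylor's theorem in $V$ gives
\[
\Tr(H_1+iV)^\ell=\Tr H_1^\ell+\ell\Tr(H_1^{\ell-1}iV)+O(\ell^2\varrho^{\ell-2}\|V\|_2^2).
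\]
Finally, $H_1H_p-H_{p+1}=\sum_{j\ne k}\lambda_j\lambda_k^p\mu_{k-j}e_je_k^*$ has $L^2$ norm at most $\varrho^{p-1}W$. By telescoping, $\|H_1^{\ell-1}-H_{\ell-1}\|_2\le\ell\varrho^{\ell-3}W$. Combining these with (\ref{minmax}),
\[
2(T-T_*)\le\ell\big[\Tr\big(H_{\ell-1}(H_1+iV)\big)-2T_*\big]+O(\ell^3\varrho^{\ell-4}b^6\DD).
\]

The kernel of $H_{\ell-1}$ is $2iy(\psi)/\beta$, so the bracket equals $\frac2\beta(\Delta-2\lambda_1\E[y\sin\psi])$. The function $\lambda_1y\sin\psi$ is $\pi$-periodic, has mean zero, and has second derivative $O(\eps)$ on $\Omega_+$. Its expectation is therefore $O(\eps D)$. Multiplying by $\beta/(2\ell)$ proves the lemma, because $\ell^2\beta\varrho^{\ell-4}b^6\lesssim\ell^22^{-\ell}b^4\lesssim\eps$.\qed

\subsection{Lemma \ref{tail} when $b\ge1$}

Here $q=1$, $Q=b$, $r\asymp1/b$ and $\ell$ is large. We first show that the unit vectors $e_k$ are approximate eigenvectors of $iA$, uniformly in $b$:
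\begin{equation}\label{residual}
z_k:=iAe_k-\lambda_ke_k\quad\hbox{satisfies}\quad\|z_k\|_2\lesssim ke^{rk/2}\sqrt\DD\lesssim\sqrt\DD/\lambda_k\qquad(k\ge1).
\end{equation}
With $V=A-a(\psi)$ as before, $z_k=iVe_k+\zeta_k(\theta)$, where
\[
\zeta_k(\theta)=\sum_{j\ \mathrm{odd},\ j\ne k}\lambda_j\mu_{k-j}e^{ij\theta}.
\]
The difficulty is that the angles may cluster, so we begin by controlling the clusters.

{\it Step 1: crowded vertices.} Let $F$ be the $\pi$-periodic function of mean zero such that $dF$ is the law of $\theta$ modulo $\pi$ minus the uniform law. Then $|F|\le1$, $dF\ge-d\varphi/\pi$, and $|\hat F(m)|=|\mu_m|/(\pi|m|)$ for even $m\ne0$.

Let $F_r$ be the convolution of $F$ with the Gaussian density of variance $r^2$. Then $F-F_r$ is the convolution of $dF$ with a function bounded by $O(r)$ times that density. Since $|dF|\le dF+2\,d\varphi/\pi$, we get $|F-F_r|\le C_0r(1+|F_r'|)$ for an absolute $C_0$. By Parseval's identity, $F_0=(|F|-C_0r)_+$ satisfies
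\[
\av{F_0^2}\lesssim\av{F_r^2}+r^2\,\av{(F_r')^2}\lesssim D .
\]
Let $N(\theta)=\sup_\varphi[F_0(\varphi)-|\varphi-\theta|]$. This function is nonnegative and 1-Lipschitz, and
\begin{equation}\label{envelope}
|F(\varphi)|\le C_0r+N(\theta)+|\varphi-\theta| .
\end{equation}
If $F_0(\varphi)=R$, the lower bound on $dF$ gives $F_0\ge R/2$ on an interval of length $R$ with endpoint $\varphi$. So $N$ is at most a constant times the Hardy--Littlewood maximal function of $F_0$, and $\av{N^2}\lesssim D$.

Call a vertex $x\in[0,1]$ {\it crowded} if $N(\theta(x))>2r$. Where $N>r$ we have $|F|\lesssim N$, so integration by parts gives
\begin{equation}\label{crowded}
\E[N(\theta)^2;\hbox{crowded}]\le4\E(N(\theta)-r)_+^2\lesssim\av{N^2}+\av{(N-r)_+|F|}\lesssim D .
\end{equation}
By (\ref{envelope}), for each $x$ and each $R>0$,
\begin{equation}\label{mass}
\big|\{x':|\sin\psi|\le R\}\big|\lesssim R+r+N(\theta(x)).
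\end{equation}

{\it Step 2: the term $\zeta_k$.} Cut the circle into arcs of length comparable to $r$. By (\ref{mass}), an arc containing the angle of an uncrowded vertex has probability $O(r)$. Hence
\begin{align*}
\E[|\zeta_k(\theta)|^2;\hbox{uncrowded}]&\lesssim\av{|\zeta_k|^2}+r^2\,\av{|\zeta_k'|^2}\\
&\lesssim\sum_{j\ne k}\frac{e^{-r|j|}}{j^2}|\mu_{k-j}|^2\lesssim k^2e^{rk}D .
\end{align*}
For crowded vertices, note that $|\zeta_k(\theta)|=|\int_0^\pi f(\theta-\varphi)\,dF(\varphi)|$, where $f(\psi)=a(\psi)e^{-ik\psi}$ and $|f'|\lesssim k+be^{-b|\sin\psi|}$. Integrating by parts and using (\ref{envelope}),
\[
|\zeta_k(\theta)|\lesssim k\,\av{|F|}+r+N(\theta)\lesssim k\big(\sqrt D+N(\theta)\big).
\]
With (\ref{crowded}) we obtain $\E|\zeta_k(\theta)|^2\lesssim k^2e^{rk}D$.

{\it Step 3: the term $Ve_k$.} We show that
\begin{equation}\label{rows}
\int_0^1\Big(\int_0^1|V(x,x')|\,dx'\Big)^2dx\lesssim\DD .
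\end{equation}
The vertices with $w\notin[\frac12,2]$ have measure $O(D)$ and may be omitted from both integrals. For the remaining pairs, $|U|\asymp b|\sin\psi|$ and $|\tanh U-a(\psi)|\lesssim|\rho-1|$. So it is enough to bound $d(x)=\int|A-\tanh U|\,dx'$.

For $0\le p\le1+|U|/2$, the inequalities $B(A,U\pm p)\ge0$ and Taylor's theorem give
\[
B(A,U)\ge p\,|A-\tanh U|-O(p^2e^{-|U|}).
\]
Let $c$ be a small absolute constant. Fix $x$, write $N=N(\theta(x))$, and suppose that $x$ is uncrowded or that $N\le cd$. Take $p=\min(cbd,\,1+|U|/2)$.

The set of $x'$ with $p<cbd$ is empty unless $cbd>1$, and in that case it has measure $O(cd)\le d/4$ by (\ref{mass}). So $\int p\,|A-\tanh U|\,dx'\ge cbd^2/2$. Again by (\ref{mass}),
\[
\int p^2e^{-|U|}dx'\lesssim\min\big((cbd)^2,1\big)(r+N)\lesssim c^2bd^2,
\]
where for crowded $x$ we used $r+N\lesssim bN^2$. Therefore $bd^2\lesssim\int B(A,U)\,dx'$.

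Every other $x$ is crowded and has $d<N/c$, so it is covered by (\ref{crowded}). This proves (\ref{rows}), and with Step 2 it proves (\ref{residual}).

{\it Step 4: the eigenvalues.} Let $\eta=\sqrt\DD$, which is small by Lemma \ref{apriori}. If $\eta=0$ then $T=T_*$ and $\Delta=0$, so assume $\eta>0$. Since $\E[A\sin k\psi]=\langle e_k,iAe_k\rangle$,
\[
\Delta=\beta\sum_{k\ge3}\lambda_k^{\ell-1}\langle e_k,z_k\rangle ,
\]
and (\ref{residual}) gives $|\Delta|\lesssim\eps b\eta$.

The Fourier coefficients of $1-a^2$ are $O(e^{-r_-|m|}/b)$ by (P). So $\E a(\psi)^2-\av{a^2}$ is at most $O(\sqrt{bD})$, by Cauchy--Schwarz. It is also at most $1-\av{a^2}=O(1/b)$. The smaller of these bounds is $O(D^{1/3})$. With (\ref{rows}) this gives
\begin{equation}\label{squares}
\sum_j\sigma_j^2=\tfrac12\|A\|_2^2\le\sum_{k\ge1}\lambda_k^2+O(\eta^{2/3}).
\end{equation}

By Lemma \ref{match} and (\ref{lambda}), the distance from $\lambda_k$ to its neighbors is $\gtrsim\lambda_k^2$. So for the $O(\eta^{-1/4})$ indices with $\lambda_k\ge\eta^{1/4}$, (\ref{residual}) provides distinct eigenvalues $\tilde\lambda_k=\lambda_k+O(\eta/\lambda_k)$ of $iA$. By (\ref{squares}) and $\lambda_k\lesssim1/k$, the squares of the other positive eigenvalues, with multiplicity, add up to $O(\eta^{1/4})$. Each of them is thus $O(\eta^{1/8})$. In particular $\tilde\lambda_1=\sigma_1$.

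If $\lambda_k\ge\eta^{1/9}$, it follows that $\tilde\lambda_k$ is simple and that the rest of the spectrum is at distance $\gtrsim\lambda_k^2$ from $\lambda_k$. The component of $e_k$ orthogonal to the corresponding eigenvector then has norm $O(\eta/\lambda_k^3)$. The usual quadratic estimate for Rayleigh quotients gives $\tilde\lambda_k=\lambda_k+\langle e_k,z_k\rangle+O(\eta^2/\lambda_k^6)$, and so
\[
\tilde\lambda_k^\ell=\lambda_k^\ell+\ell\lambda_k^{\ell-1}\langle e_k,z_k\rangle+O\big(\ell^2(1.1\lambda_k)^{\ell-7}\eta^2\big).
\]
For $k\ge3$ these errors add up to $O(\ell^2(\lambda_1/2)^\ell\eta^2)$.

All remaining $\lambda_k$ and $\sigma_j$ are at most $2\eta^{1/9}\le\lambda_1/2$, and their squares have bounded sum. Their contributions to $T$, $T_*$ and $\ell\Delta/\beta$ are $O(\ell(2\eta^{1/9})^{\ell-3})$, which is $O(\ell(\lambda_1/2)^\ell\eta^2)$ because $\ell\ge21$. Altogether
\[
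T-T_*=\ell\Delta/\beta+O\big(\ell^2(\lambda_1/2)^\ell\DD\big).
\]
Multiplying by $\beta/\ell$ proves the lemma.\qed

\subsection{Conclusion of the proof}

For admissible $b$ the tournamenton (\ref{optimizer}) has $A1=0$ and $K(A)=\av{h(a)}$. Its density is
\[
t(b)=2^{-\ell}\Big[1+2\sum_{k\ge1}\lambda_k^\ell\Big].
\]
By Lemma \ref{exist}, $t(b)$ is an analytic diffeomorphism of $(0,b_\ell)$ onto an interval $(2^{-\ell},t_\ell^*)$. If $b_\ell=\infty$, then as $b\to\infty$ the function $a$ tends in $L^2$ to the sign of $\sin\psi$, so $t^*_\ell=t_{\max}$.

Let $A$ be any entropy maximizer of density $t(b)$. Then $K(A)\le\av{h(a)}$, and by Lemma \ref{trace},
\[
\Tr A^\ell\ge2\sum_{k\ge1}\lambda_k^\ell+\tfrac16\|A1\|_2^2 .
\]
By Proposition \ref{rigid}, $A=a(\psi)$ and the $e_k$ are orthonormal. Hence $\Tr A^\ell=2\sum_{k\ge1}\lambda_k^\ell$, which forces
\[
0=\|A1\|_2^2=2\sum_{k=1,3,\dots}\lambda_k^2|\mu_k|^2 .
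\]
Every $\lambda_k$ is positive, so the odd Fourier coefficients of the law of $\theta$ vanish as well as the even ones. Thus $\theta/2\pi$ is measure-preserving, and the maximizer is (\ref{optimizer}) up to this change of variables.

Finally, $s(t(b))=\frac12[\ln2-\av{h(a)}]$ is analytic in $b$. As $b\downarrow0$ we have $\av{h(a)}\sim\lambda_1^2$ and $t(b)-2^{-\ell}\sim2^{1-\ell}\lambda_1^\ell$, which gives the stated singularity.\qed

\section{Other models}

Call a tournamenton {\it circular} if $A=a(\theta(x)-\theta(x'))$, where $2\theta$ is uniform and $a$ is the function of Section 4 for $\ell=4$ and some admissible $b$. For given $b$, all such kernels have the same value of $K$ and the same infinite set of nonzero eigenvalues. None is multipodal.

The counterpart for tournaments of the edge-triangle model constrains the densities $t_3$ and $t_4$ of directed 3-cycles and 4-cycles.

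\begin{thm}
There is a nonempty open subset of the $(t_3,t_4)$-plane, consisting of possible densities, on which every entropy maximizer is circular.
\end{thm}

\begin{proof}
Expanding the traces gives
\[
8t_3=1-3\|A1\|_2^2,\qquad16t_4=1-4\|A1\|_2^2+\Tr A^4 .
\]
So the constraints amount to fixing $\|A1\|_2^2$ and $\Tr A^4$. If $\theta$ has density $(1+p\cos\theta)/2\pi$, with $0<p<1$, the circular kernel has $\|A1\|_2^2=p^2\lambda_1^2/2$ and $\Tr A^4=2\sum_{k\ge1}\lambda_k^4$. These pairs fill an open set as $p$ and $b$ vary, and Proposition \ref{rigid} applies to every maximizer there.
\end{proof}

We turn last to exponential random graphs on all directed graphs, with no tournament condition imposed. Let $g:[0,1]^2\to[0,1]$ be any measurable function, and let $g^T(x,x')=g(x',x)$. The quantity $\chi(g)=\Tr(g-g^T)^4$ is a signed sum of the densities of the orientations of a 4-cycle, and $\chi^2$ is such a sum for two disjoint 4-cycles. The free energy functional, in the sense of \cite{CD}, is
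\[
\Psi(g)=\beta_1\chi(g)-\beta_2\chi(g)^2-\iint[g\ln g+(1-g)\ln(1-g)].
\]

\begin{thm}
For a nonempty open set of $(\beta_1,\beta_2)$, every maximizer of $\Psi$ is a circular tournamenton.
\end{thm}

\begin{proof}
Replacing $g$ by $\frac12(g+1-g^T)$ preserves $\chi$. By strict concavity it increases the entropy term unless $g$ is already a tournamenton. So a maximizer is a tournamenton, with $\chi=\Tr A^4$, and it minimizes $K$ for its value of $\chi$.

Let $\chi_0=16t^*_4-1$. Take $\chi_0/2<\beta_1/\beta_2<\chi_0$ and $\beta_2>16\ln2/\chi_0^2$. The entropy term lies in $[0,\ln2]$, so a tournamenton with $\chi=\chi_0/4$ has $\Psi>\ln2$. A maximizer must therefore have $\beta_1\chi>\beta_2\chi^2$, which implies $0<\chi<\chi_0$. By Proposition \ref{rigid} it is circular.
\end{proof}

\end{document}
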